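\documentclass[10pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Ed}{\mathbb{E}^d}
\newcommand{\Md}{\mathbb{M}^d_{\K}}

\title{A short proof of Bezdek's theorems on uniform contractions of balls\\ in Minkowski spaces\footnote{2020 Mathematics Subject Classification: 52A20, 52A21, 52A40.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Move $N$ balls of equal radius in a $d$-dimensional normed space so that their centers, at first pairwise at least $\lambda$ apart, end up pairwise at most $\lambda$ apart. Bezdek proved that the union gains no volume if $N\geq 2^d$, and that the intersection loses no volume if $N\geq 3^d$ and the unit ball is a generating set. We derive each statement in a few lines from the triangle inequality and the Brunn--Minkowski inequality. The proof does not use the generating set hypothesis, so the intersection theorem holds for every norm. In that generality the base $3$ is best possible. The same argument gives a better bound for intrinsic volumes in Euclidean space.
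\end{abstract}

\section{Introduction}\label{sec:intro}

Poulsen \cite{Po} and Kneser \cite{Kn} conjectured that bringing the centers of congruent Euclidean balls closer together cannot enlarge the volume of their union. A companion conjecture asserts that it cannot reduce the volume of their intersection. Bezdek and Connelly \cite{BeCo} settled both in the plane; see \cite{BLN} for a survey. Bezdek and Nasz\'odi \cite{BeNa} proved both for uniform contractions of sufficiently many balls, and Bezdek \cite{Be20} carried their results over to normed spaces. The purpose of this note is to simplify the proof of the main result of \cite{Be20}.

Throughout, $d>1$ and $\K=-\K$ is a convex body in $\Rd$. The {\it Minkowski space} $\Md$ is $\Rd$ equipped with the norm $\|\cdot\|$ whose unit ball is $\K$. We write $V_d$ for Lebesgue measure and $A\pm B:=\{\mathbf{a}\pm\mathbf{b}\ |\ \mathbf{a}\in A,\ \mathbf{b}\in B\}$.

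\begin{definition}
The union and the intersection of the balls of radius $r>0$ centered in $X\subset\Rd$ are denoted by
$$X_r:=\bigcup_{\x\in X}(\x+r\K)\qquad\text{and}\qquad X^r:=\bigcap_{\x\in X}(\x+r\K).$$
\end{definition}

\begin{definition}
Let $P=\{\p_1,\dots,\p_N\}$ and $Q=\{\q_1,\dots,\q_N\}$ be labeled sets in $\Md$, and let $\lambda>0$. If
$\|\q_i-\q_j\|\leq\lambda\leq\|\p_i-\p_j\|$ whenever $i\neq j$, then $Q$ is called a {\rm uniform contraction} of $P$ with {\rm separating value}~$\lambda$.
\end{definition}

The main result has two parts. The first is Theorem 2 of \cite{Be20}.

\begin{theorem}\label{union}
Let $Q$ be a uniform contraction of a set $P$ of $N\geq 2^d$ points in $\Md$. Then $V_d(Q_r)\leq V_d(P_r)$ for every $r>0$.
\end{theorem}

The second is Theorem 4 of \cite{Be20}, except that $\K$ is required there to be a {\it generating set}. This means that every nonempty intersection of translates of $\K$ is a Minkowski summand of $\K$. We make no such assumption.

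\begin{theorem}\label{intersection}
Let $Q$ be a uniform contraction of a set $P$ of $N\geq 3^d$ points in $\Md$. Then $V_d(P^r)\leq V_d(Q^r)$ for every $r>0$.
\end{theorem}

The only result we quote in proving these theorems is the Brunn--Minkowski inequality, which the earlier proofs use as well. For a compact set $A\subset\Rd$, let $\rho(A):=\left(V_d(A)/V_d(\K)\right)^{1/d}$ be its {\it volumetric radius}. Thus $\rho$ is monotone under inclusion, $\rho(-A)=\rho(A)$, and $\rho(\x+t\K)=t$ for $t\geq 0$. The Brunn--Minkowski inequality (\cite{Ga}, Section 4) says that
\begin{equation}\label{BM}
\rho(A)+\rho(B)\leq\rho(A\pm B)\qquad\text{for all nonempty compact sets } A,B\subset\Rd .
\end{equation}

The proof of Theorem~\ref{union} in \cite{Be20} is already short. Section~\ref{sec:union} gives Bezdek's argument, with his appeal to the isodiametric inequality replaced by its standard derivation from (\ref{BM}), and we claim nothing new there. The simplification is in Theorem~\ref{intersection}, where most of the work lay. Following \cite{BeNa}, the proof in \cite{Be20} introduces the $r$-ball convex hull ${\rm conv}_r(X)$. It uses the generating property and a criterion for summands to establish the identity $X^r-{\rm conv}_r(X)=r\K$, to which (\ref{BM}) is applied. It also needs a lower bound for the circumradius of $P$ and Bohnenblust's upper bound for that of $Q$. The later version in \cite{BLN} (Theorem 2.17) omits the lower bound but keeps the hull, the identity, and Bohnenblust's theorem. Our proof needs none of these. In place of the identity we use an inclusion, which is just the triangle inequality, and in place of the circumcenter of $Q$ we use any point of $Q$.

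\begin{remark}\label{maximizers}
Remark 5 of \cite{Be20} asks in which Minkowski spaces balls maximize $V_d(A^r)$ among compact sets $A$ of given positive volume. They do so in all of them. Indeed, $A^r-A\subseteq r\K$ by definition, so (\ref{BM}) gives $\rho(A^r)\leq r-\rho(A)$ whenever $A^r\neq\emptyset$, with equality if $A$ is a ball. This is an instance of the classical Brunn--Minkowski inequality for Minkowski subtraction (see \cite{Ha}), and it is the idea behind Section~\ref{sec:intersection}.
\end{remark}

The next remark shows that little is lost by arguing so crudely.

\begin{remark}\label{sharp}
{\bf (i)} Theorem~\ref{union} fails for $N=2^d-2$ when $\K$ is a cube.
{\bf (ii)} For every $1<c<3$ and all sufficiently large $d$, Theorem~\ref{intersection} fails for a suitable $\K$ if $3^d$ is replaced by $c^d$.
\end{remark}

In Euclidean space $\Ed$, Theorem 6(ii) of \cite{Be20} lowers $3^d$ to $2.359^d$ for all sufficiently large $d$, by means of the Kabatiansky--Levenshtein bound and an inequality of Schramm. Arman, Bondarenko, Prymak and Radchenko \cite{ABPR} have since removed the condition on $N$ for the volume of the intersection in $\Ed$. Their argument rests on Csik\'os's variation formula and is specific to the Euclidean norm. For the full family of intrinsic volumes $V_1,\dots,V_d$, the best condition we know of is $N\geq\big(1+\sqrt{2d/(d+1)}\big)^d$, from \cite{Be26}. Our argument gives the following supplement, whose threshold is below both this one and $2.359^d$ for every $d\geq 12$. (We do not revisit Theorem 6(i) of \cite{Be20}, on quermassintegrals of Euclidean unions.)

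\begin{theorem}\label{Euclidean}
Let $Q$ be a uniform contraction of a set $P$ of $N\geq (d+2)2^{d-1}$ points in $\Ed$. Then $V_k(P^r)\leq V_k(Q^r)$ for every $r>0$ and $1\leq k\leq d$, where $V_k(\emptyset):=0$.
\end{theorem}

Sections~\ref{sec:union} and~\ref{sec:intersection} contain the whole proof of the main result. The last two sections prove the supplements.

\section{Proof of Theorem~\ref{union}}\label{sec:union}

Let $\lambda$ be the separating value. The set $U:=P_{\lambda/2}$ is a union of $N$ non-overlapping balls of radius $\frac{\lambda}{2}$, so
\begin{equation}\label{packing}
\rho(U)=N^{1/d}\,\frac{\lambda}{2}.
\end{equation}
If $r\leq\frac{\lambda}{2}$, then $V_d(Q_r)\leq NV_d(r\K)=V_d(P_r)$. Otherwise, apply (\ref{BM}) to $Q_r-Q_r\subseteq(2r+\lambda)\K$ and to $U+(r-\frac{\lambda}{2})\K\subseteq P_r$. Since $\rho(U)\geq\lambda$, we obtain
\[
\rho(Q_r)\leq r+\frac{\lambda}{2}\leq\rho(U)+r-\frac{\lambda}{2}\leq\rho(P_r). \tag*{$\square$}
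\]

\section{Proof of Theorem~\ref{intersection}}\label{sec:intersection}

We may assume that $P^r\neq\emptyset$. Keep $\lambda$ and $U$ as above; now (\ref{packing}) gives $\rho(U)\geq\frac{3\lambda}{2}$. A point of $P^r$ is within distance $r$ of every $\p_i$, and a point of $U$ is within distance $\frac{\lambda}{2}$ of some $\p_i$. Hence $P^r-U\subseteq(r+\frac{\lambda}{2})\K$, and (\ref{BM}) yields
\[
0\leq\rho(P^r)\leq r+\frac{\lambda}{2}-\rho(U)\leq r-\lambda .
\]
Every $\q_i$ is within distance $\lambda$ of $\q_1$, so $\q_1+(r-\lambda)\K\subseteq Q^r$. Therefore $\rho(P^r)\leq r-\lambda\leq\rho(Q^r)$. \qed

\section{Proof of Remark~\ref{sharp}}

\subsection{Proof of Part (i)}

Take $\K=[-1,1]^d$ and $r=\lambda=1$. Obtain $P$ (resp., $Q$) from $\{0,1\}^d$ by deleting two adjacent (resp., two opposite) vertices. Distinct points of either set are at distance $1$, so $Q$ is a uniform contraction of $P$.

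Divide $[-1,2]^d$ into $3^d$ unit cubes. Each of these cells meets $[0,1]^d$ in a face, and every nonempty face, including $[0,1]^d$ itself, arises exactly once. The unit ball about a vertex is the union of the cells whose faces contain that vertex. Thus $P_1$ misses three cells, those of the two deleted vertices and of the edge joining them, whereas $Q_1$ misses only two. Hence $V_d(Q_1)=3^d-2>3^d-3=V_d(P_1)$. \qed

\subsection{Proof of Part (ii)}

Take $\|\x\|:=\max\{|x_1|,\dots,|x_d|,|x_1+\dots+x_d|\}$, $\lambda=1$, and $r=1+\frac1d$. Let $l$ be the least integer with $d^{\,l}\geq 9^d$, and put $m:=d-2l$. Since $l=O(d/\log d)$, we have $m=d-o(d)$.

Let $P$ consist of the points of $\{-1,0,1\}^m\times\{0\}^{2l}$ with coordinate sum zero. They are pairwise at least $1$ apart. The coefficients of $(t^{-1}+1+t)^m$ are symmetric and unimodal, so zero is the most frequent of the $2m+1$ possible sums. Hence $N\geq 3^m/(2m+1)\geq\max\{c^d,d+1\}$ for large $d$. Let $Q$ consist of the origin $\oo$, the standard basis vectors $\e_1,\dots,\e_d$, and $N-d-1$ further points of their convex hull. Then $Q$ has diameter $1$, so it is a uniform contraction of $P$.

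If $\x\in Q^r$, then $\|\x-\e_i\|\leq r$ gives $x_i+\frac1d\geq 0$, and $\|\x\|\leq r$ gives $\sum_i(x_i+\frac1d)\leq 3$. Therefore
$$V_d(Q^r)\leq\frac{3^d}{d!}<\left(\frac{9}{d}\right)^d.$$
On the other hand, consider the points $(\x,\mathbf{y},\mathbf{z})\in\Rr^m\times\Rr^l\times\Rr^l$ with $|x_i|\leq\frac1d$, $|y_j|\leq 1$, and $|y_j+z_j|\leq\frac1d$ for all $i,j$. Such a point differs from any point of $P$ by at most $r$ in each coordinate, and by at most $\frac{m+l}{d}\leq r$ in the coordinate sum. So it lies in $P^r$, and
\[
V_d(P^r)\geq 2^l\left(\frac2d\right)^{m+l}=2^d d^{\,l-d}>\left(\frac9d\right)^d>V_d(Q^r). \tag*{$\square$}
\]

\section{Proof of Theorem~\ref{Euclidean}}

Here $\K$ is the Euclidean unit ball. Scale so that the separating value is $\sqrt2$. We repeat Section~\ref{sec:intersection} with $U$ replaced by $C:={\rm conv}(P_1)$, whose volume we estimate by Blichfeldt's method \cite{Bl}. Estimates of this kind for unions of balls appear in \cite{BeLa}, and they are applied to the union inequality in \cite{Be26}.

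Let $f(\x):=\sum_{i=1}^N\max\{0,1-\|\x-\p_i\|^2\}$. If exactly $m\geq1$ of the centers, say $\p_1,\dots,\p_m$, lie within distance $1$ of $\x$, then
$$m(m-1)\leq\sum_{1\leq i<j\leq m}\|\p_i-\p_j\|^2=m\sum_{i=1}^m\|\p_i-\x\|^2-\Big\|\sum_{i=1}^m(\p_i-\x)\Big\|^2\leq m\big(m-f(\x)\big).$$
So $f\leq1$ on $P_1$, and $f=0$ elsewhere. Integration gives $V_d(P_1)\geq\int f=\frac{2N}{d+2}V_d(\K)\geq 2^dV_d(\K)$, whence $\rho(C)\geq2$.

For nonempty compact convex sets put $\rho_k(A):=\left(V_k(A)/V_k(\K)\right)^{1/k}$, which is monotone under inclusion. The Brunn--Minkowski and isoperimetric inequalities for intrinsic volumes (\cite{Sc}, Section 7.4) state that
$$\rho_k(A)+\rho_k(B)\leq\rho_k(A\pm B)\qquad\text{and}\qquad\rho_k(A)\geq\rho(A).$$
We may assume that $P^r\neq\emptyset$. We have $P^r-P_1\subseteq(r+1)\K$, and hence $P^r-C\subseteq(r+1)\K$ by convexity. It follows that
$$0\leq\rho_k(P^r)\leq r+1-\rho_k(C)\leq r-1.$$
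By Jung's theorem \cite{Ju}, a subset of $\Ed$ of diameter at most $\sqrt2$ lies in a ball of radius $\sqrt{d/(d+1)}<1$. Thus $Q^r$ contains a ball of radius $r-1$, and $\rho_k(P^r)\leq r-1\leq\rho_k(Q^r)$. \qed

\end{document}
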